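# Homotopy invariance for the homology of $\mathrm{SU}_3(F[t])$ without buildings or spectral sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bravo's theorem that $\mathrm{PGL}_2(F)\to \mathrm{SU}_3(F[t])$ is an isomorphism on integral homology. It uses polynomial division and finite differences, and it treats all infinite fields of characteristic $\ne2$ at once.

## 1. Introduction

Let $F$ be a field of characteristic $\neq 2$. Put $s=\sqrt t$, $R=F[s]$ and $\bar f(s)=f(-s)$. Let $\Gamma=\mathrm{SU}_3(F[t])$ be the subgroup of $\mathrm{SL}_3(R)$ preserving the hermitian form
$$h(a,b,c)=a\bar c+b\bar b+c\bar a .$$
The constant matrices in $\Gamma$ form the group $G=\mathrm{SO}(2ac+b^2)(F)$. Conjugation on the traceless matrices $\left(\begin{smallmatrix}b&2a\\ c&-b\end{smallmatrix}\right)$ gives the classical isomorphism $\mathrm{PGL}_2(F)\cong G$ [D, II.9]. All homology has coefficients in $\mathbb Z$.

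**Theorem 1.** *If $F$ is infinite, the inclusion $\mathrm{PGL}_2(F)\cong G\hookrightarrow\Gamma$ induces an isomorphism on $H_n$ for every $n$.*

**Previous work.** Knudson proved the analogous statement for $\mathrm{SL}_2$ in characteristic $0$ [K1] and for $\mathrm{SL}_n$ over infinite fields [K2]. Wendt [W] extended it to reductive $F$-groups whose fundamental group has order invertible in $F$. These results do not cover $\Gamma$.

Theorem 1 is due to Bravo. It is proved in characteristic $0$ in [B1, Theorem 2.1]. The sequel [B2] quotes it for all infinite fields of characteristic $\neq2$, so I claim no novelty for the statement. The only proof I have seen is the one in the April 2025 text of [B1]. It applies Mayer–Vietoris to two facts about the upper triangular subgroup $B\subset\Gamma$ and $B_0=B\cap G$.

* **(A)** $\Gamma=G*_{B_0}B$. This is imported from Arenas-Carmona, Bravo, Loisel and Lucchini Arteche [ABLL, Theorem 11.1]. They compute the quotient of the Bruhat–Tits tree of $\mathrm{SU}_3$ and the stabilizers, and apply Bass–Serre theory.
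* **(B)** $B$ and $B_0$ have the homology of $F^\times$. This uses the homology of torsion-free abelian groups, Knudson's spectral sequence computation for affine groups, and a second spectral sequence for a non-split extension.

**What is new.** I keep the Mayer–Vietoris step and replace the proofs of both facts.

* For (A), ordinary division with remainder, applied to an isotropic vector, turns out to be automatically unitary. This gives generation, and a comparison of degrees excludes further relations.
* For (B), conjugation by $\mathrm{diag}(\lambda,1,\lambda^{-1})$ is a composite of two scalings of split abelian extensions. Its effect on homology is therefore polynomial in $\lambda$. It is the identity for $\lambda\ne0$, hence also for $\lambda=0$, where the map becomes the retraction onto $F^\times$.

The proof occupies §§2–4. Besides the bar resolution, it uses two textbook facts: inner automorphisms act trivially on homology, and an amalgam has a Mayer–Vietoris sequence [Br, II.6–7]. Section 5, which is not needed for Theorem 1, obtains the other three theorems of [B1, §2] in the same way.

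**Sources of ideas.** Section 2 follows the classical elementary approach to Nagao's theorem for $\mathrm{GL}_2(F[t])$ [N]. Its algorithm is a polynomial analogue of Heisenberg continued fractions [LV]. Section 3 is a cross-effect argument in the style of Eilenberg and Mac Lane. The use of units with invertible partial sums comes from Nesterenko–Suslin [NS] and Schlichting [S]. Schlichting has also used polynomial actions of scalars in his work on the homology of symplectic groups.

## 2. The amalgam

Degrees of elements of $F(s)$ are taken in $s$, with $\deg0=-\infty$. Put
$$u(x,y)=\begin{pmatrix}1&-\bar x&y\\0&1&x\\0&0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix}\in G,$$
and let $T\cong F^\times$ be the group of matrices $d(\lambda)=\mathrm{diag}(\lambda,1,\lambda^{-1})$. For a column vector $v=(a,b,c)$ we have
$$u(x,y)v=(a-\bar xb+yc,\ b+xc,\ c),$$
and expanding gives
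$$h\big(u(x,y)v\big)=h(v)+(x\bar x+y+\bar y)\,c\bar c. \tag{1}$$
If $v$ is isotropic, meaning $h(v)=0$, then
$$2\deg b\le\deg a+\deg c. \tag{2}$$

The first column of any $g\in\Gamma$ is isotropic. So if $g_{31}=0$, then $g$ preserves the line $\langle e_1\rangle$ and its orthogonal $\langle e_1,e_2\rangle$, and $g\in B$.

The diagonal entries of an element of $B$ are units of $R$, hence constants. Unitarity and $\det=1$ then put its diagonal in $T$. If the diagonal is trivial, orthogonality of the last two columns forces the shape $u(x,y)$. Thus, by (1),
$$B=\{u(x,y)\,d:\ x,y\in R,\ \ x\bar x+y+\bar y=0,\ \ d\in T\}.$$

We recall the standard ping-pong lemma.

**Lemma 2.** *Let $A_1,A_2$ be subgroups of a group $A$ acting on a set. Put $A_0=A_1\cap A_2$ and assume $[A_2:A_0]\ge3$. Let $X,Y$ be disjoint nonempty subsets with $(A_1\setminus A_0)X\subset Y$ and $(A_2\setminus A_0)Y\subset X$. Then $A_1*_{A_0}A_2\to A$ is injective.*

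*Proof.* An element of the amalgam outside $A_0$ is a word alternating between $A_1\setminus A_0$ and $A_2\setminus A_0$. A word of odd length sends $X$ into $Y$ or $Y$ into $X$, so it is nontrivial in $A$. A word of even length begins, after a cyclic permutation, with some $g\in A_2$. Conjugating it by an element of $A_2\setminus(A_0\cup A_0g^{-1})$ gives a word of odd length. ∎

**Proposition 3.** $\Gamma=G*_{B_0}B$.

*Proof. Generation.* Let $g\in\Gamma$ have first column $v=(a,b,c)$ with $c\neq0$. Dividing by $c$, choose first $x\in R$ and then $y\in R$ such that
$$\deg(b+xc)<\deg c,\qquad \deg(a-\bar xb+yc)<\deg c .$$
Then $h(u(x,y)v)$ has degree less than $2\deg c$. By (1) it equals $(x\bar x+y+\bar y)c\bar c$. Hence $x\bar x+y+\bar y=0$, that is, $u(x,y)\in B$. The lower left entry of $w\,u(x,y)\,g$ has smaller degree than $c$. Repeating, we make this entry zero and arrive in $B$.

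*Injectivity.* Split the nonzero isotropic vectors $(a,b,c)\in F(s)^3$ into
$$X=\{\deg a>\deg c\},\qquad Y=\{\deg a\le\deg c\}.$$
By (2), we have $\deg a>\deg b$ on $X$ and $\deg c\ge\deg b$ on $Y$.

Let $g\in G\setminus B_0$ and $v\in X$. Since $g$ is constant and $g_{31}\ne0$, the last coordinate of $gv$ has degree $\deg a$. The first has degree at most $\deg a$. So $gv\in Y$.

Let $u(x,y)d\in B\setminus B_0$. The factor $d$ preserves $Y$. We have $2\deg x\le\deg y$, and $x,y$ are not both constant, so $\deg y>\max(0,\deg x)$. For $v\in Y$, the coordinate $a-\bar xb+yc$ therefore has degree $\deg y+\deg c>\deg c$. So $u(x,y)v\in X$.

Since $[B:B_0]$ is infinite, Lemma 2 applies. ∎

## 3. Scalars act polynomially on homology

For a function $f$ from $F$ to a ring, put $D_\lambda f(\mu)=f(\mu+\lambda)-f(\mu)$. Call $f$ *polynomial* if, for some $m\geq 1$, all differences $D_{\lambda_1}\cdots D_{\lambda_m}f$ vanish. Writing $\lambda_I=\sum_{i\in I}\lambda_i$, this says that
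$$\sum_{I\subset\{1,\dots,m\}}(-1)^{|I|}f(\mu+\lambda_I)=0\qquad\text{for all }\mu,\lambda_1,\dots,\lambda_m\in F. \tag{3}$$
We need two properties.

**(P1)** *A product of polynomial functions is polynomial.* This follows by iterating the rule $D_\lambda(fg)(\mu)=D_\lambda f(\mu)\,g(\mu+\lambda)+f(\mu)\,D_\lambda g(\mu)$.

**(P2)** *If $F$ is infinite, $f$ is polynomial and $f=1$ on $F^\times$, then $f(0)=1$.* Choose the $\lambda_i$ successively, each avoiding finitely many values, so that $\lambda_I\ne0$ for all $I\neq\emptyset$. (In characteristic $0$, take all $\lambda_i=1$.) Then (3) with $\mu=0$ reads $f(0)-1=0$.

**Lemma 4.** *Let a group $K$ act linearly on an $F$-vector space $V$. For $\lambda\in F$, let $\psi_\lambda$ be the endomorphism $(v,k)\mapsto(\lambda v,k)$ of $V\rtimes K$. Then $\lambda\mapsto H_n(\psi_\lambda)\in\operatorname{End}H_n(V\rtimes K)$ is polynomial.*

*Proof.* Put $m=n+1$ and $E=V^{m+1}\rtimes K$, with the copies of $V$ numbered $0,\dots,m$. For $1\le i\le m$, let $\pi_i$ be the endomorphism of $E$ that sets the $i$-th coordinate to zero.

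Let $W$ be a free $\mathbb ZK$-resolution of $\mathbb Z$. Its tensor product with $m+1$ copies of the bar resolution of $V$ is a free $\mathbb ZE$-resolution of $\mathbb Z$. So $H_*(E)$ is the homology of
$$W\otimes_{\mathbb ZK}C^{\otimes(m+1)},$$
where $C$ is the bar complex of $V$. The map $\pi_i$ acts on the $i$-th copy of $C$ alone, and is the identity on $C_0=\mathbb Z$.

Since $m>n$, a tensor of homogeneous elements of total degree $n$ has an entry of degree $0$ in some position $i\in\{1,\dots,m\}$. It is then killed by $1-\pi_i$. The $\pi_i$ commute, so
$$\prod_{i=1}^m\big(1-H_n(\pi_i)\big)=0. \tag{4}$$

Define homomorphisms $\Delta:V\rtimes K\to E$ and $\sigma:E\to V\rtimes K$ by
$$\Delta(v,k)=(\mu v,\lambda_1v,\dots,\lambda_mv,\,k),\qquad \sigma(v_0,\dots,v_m,k)=(v_0+\dots+v_m,\,k).$$
Then $\sigma\circ\big(\prod_{i\notin I}\pi_i\big)\circ\Delta=\psi_{\mu+\lambda_I}$. Expanding (4) and composing with $H_n(\sigma)$ and $H_n(\Delta)$ gives (3). ∎

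## 4. Proof of Theorem 1

Separating even and odd parts in $s$, we write each unitary $u(x,y)$ uniquely as
$$[p,q,r]=u\big(p+sq,\ sr-\tfrac12(p^2-tq^2)\big),\qquad p,q,r\in F(t).$$
From $u(x,y)u(x',y')=u(x+x',\,y+y'-\bar xx')$ we get the Heisenberg law
$$[p,q,r]\,[p',q',r']=[p+p',\ q+q',\ r+r'+qp'-pq'].$$
Also $d(\lambda)[p,q,r]d(\lambda)^{-1}=[\lambda p,\lambda q,\lambda^2r]$. So any $F$-subspaces $P,Q,M\subset F(t)$ with $PQ\subset M$ define a group
$$S(P,Q,M)=\{[p,q,r]\,d:\ p\in P,\ q\in Q,\ r\in M,\ d\in T\}.$$
In particular $B=S(F[t],F[t],F[t])$ and $B_0=S(F,0,0)$.

**Proposition 5.** *If $F$ is infinite, $T\hookrightarrow S=S(P,Q,M)$ is a homology isomorphism.*

*Proof.* We have $S=V\rtimes K$, where $V=\{[p,0,r]\}\cong P\oplus M$ and $K=\{[0,q,0]d\}$. The action is linear, since $T$ acts linearly and $[0,q,0]$ conjugates $[p,0,r]$ to $[p,0,r+2pq]$. As $[p,q,r]=[p,0,r+pq]\,[0,q,0]$, the endomorphisms of Lemma 4 are
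$$\alpha_\lambda\big([p,q,r]d\big)=[\lambda p,\,q,\,\lambda r]d .$$
Exchanging the roles of $p$ and $q$ gives a second decomposition of $S$, with endomorphisms
$$\beta_\lambda\big([p,q,r]d\big)=[p,\,\lambda q,\,\lambda r]d .$$
By Lemma 4 and (P1), the function $f(\lambda)=H_n(\alpha_\lambda\beta_\lambda)$ is polynomial.

For $\lambda\ne0$, the map $\alpha_\lambda\beta_\lambda$ is conjugation by $d(\lambda)$, so $f(\lambda)=1$. By (P2), $f(0)=1$. But $\alpha_0\beta_0$ is the retraction $S\to T$ followed by the inclusion. So the retraction and the inclusion are mutually inverse on homology. ∎

*Proof of Theorem 1.* By Proposition 5, the inclusions $T\subset B_0$ and $T\subset B$ are homology isomorphisms. Hence so is $B_0\subset B$. Proposition 3 gives the Mayer–Vietoris sequence
$$\cdots\to H_n(B_0)\to H_n(G)\oplus H_n(B)\to H_n(\Gamma)\to H_{n-1}(B_0)\to\cdots .$$
In every degree, the map $H_n(B_0)\to H_n(G)\oplus H_n(B)$ is injective and $H_n(G)$ maps isomorphically onto its cokernel. Therefore $H_n(G)\to H_n(\Gamma)$ is an isomorphism. ∎

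## 5. Complement: Laurent polynomials

Following [B1], let $\tilde\Gamma=\mathrm{SU}_3(F[t,t^{-1}])\subset\mathrm{SL}_3(F[s,s^{-1}])$, and put
$$\hat\Gamma=\tilde\Gamma\cap\begin{pmatrix}R&R&s^{-1}R\\ sR&R&R\\ sR&sR&R\end{pmatrix},\qquad \Gamma_0=\Gamma\cap\hat\Gamma .$$
Letting $\mathrm{SL}_2(F)$ act on the pair $(sa,c)$ and fix $b$ identifies it with a subgroup $\hat G\subset\hat\Gamma$. This subgroup contains $\hat w:(a,b,c)\mapsto(-c/s,\,b,\,sa)$. In characteristic $0$, the following statements are [B1, Theorems 2.2–2.4].

**Theorem 6.** *If $F$ is infinite, $\hat G\hookrightarrow\hat\Gamma$ and $T\hookrightarrow\Gamma_0$ are homology isomorphisms, and there is an exact sequence*
$$\cdots\to H_n(F^\times)\to H_n(\mathrm{PGL}_2(F))\oplus H_n(\mathrm{SL}_2(F))\to H_n(\tilde\Gamma)\to H_{n-1}(F^\times)\to\cdots .$$

*Proof.* The upper triangular subgroup of $\hat\Gamma$ is $\hat B=S(F[t],F[t],t^{-1}F[t])$, and $\hat G\cap\hat B=S(0,0,t^{-1}F)$. The lower triangular subgroup of $\Gamma_0$ is $B^-=w\,S(tF[t],F[t],F[t])\,w$. By Proposition 5, Theorem 1 and Mayer–Vietoris, it suffices to prove
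$$\hat\Gamma=\hat G*_{\hat G\cap\hat B}\hat B,\qquad \Gamma_0=B^-*_TB,\qquad \tilde\Gamma=\Gamma*_{\Gamma_0}\hat\Gamma .$$

*Generation.* Let $(a,b,c)$ be the first column of an element $g$. If $c=0$, then $g$ is upper triangular, as in §2.

For $\hat\Gamma$, divide as in Proposition 3, but take $y\in s^{-1}R$ with $\deg(a-\bar xb+yc)<\deg c-1$. The element $x\bar x+y+\bar y$ still lies in $R$, so it vanishes by (1). Multiplying $g$ by $\hat w\,u(x,y)$ lowers $\deg c$.

For $\Gamma_0$, note that $a(0)\neq0$, and suppose $c\ne0$. If $\deg a\ge\deg c$, the element $u(x,y)\in B$ from Proposition 3 lowers $\deg a$ and fixes $c$. If $\deg a<\deg c$, divide by $sa$ to find $x,y\in sR$ such that all coordinates of $u(x,y)(c,-b,a)$ have degree at most $\deg a$. By (1), $x\bar x+y+\bar y$ is constant. It is divisible by $s$, so it is zero. Then $w\,u(x,y)\,w\in B^-$ lowers $\deg c$ and fixes $a$. Repeating, we reach $c=0$.

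For $\tilde\Gamma$, apply the algorithm of Proposition 3 to $s^N(a,b,c)\in R^3$ with $N$ large. This gives $\gamma\in\Gamma$ with $\gamma g$ upper triangular. The first diagonal entry of $\gamma g$ is a unit $\lambda s^k$ and determines the other two. Hence $\gamma g=u(x,y)d(\lambda)\tau^k$, where $\tau=w\hat w=\mathrm{diag}(s,-1,-1/s)$. Since $\tau u(x,y)\tau^{-1}=u(sx,-s^2y)$, a power of $\tau$ conjugates $u(x,y)$ into $B$. So $g\in\langle\Gamma,\hat w\rangle$.

*Injectivity.* We use Lemma 2. In each case the relevant index is infinite.

For the first two amalgams, take $X'=wY=\{\deg a\ge\deg c\}$ and $Y'=wX=\{\deg a<\deg c\}$.

* An element of $\hat G\setminus\hat B$ sends $X'$ into $Y'$. Indeed, the new last coordinate has degree $\deg a+1$ and the new first coordinate has degree at most $\deg a$.
* The set $B^-\setminus T\subset w(B\setminus B_0)w$ sends $X'$ into $Y'$, by the proof of Proposition 3.
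* If $u(x,y)d\in\hat B\setminus\hat G$, then $y\notin s^{-1}F$, so $\deg y\ge\max(0,\deg x)$. On $Y'$ we have $\deg c>\deg a,\deg b$, so $yc$ dominates in $a-\bar xb+yc$. Thus $\hat B\setminus\hat G$, and with it the subset $B\setminus T$, sends $Y'$ into $X'$.

For the third amalgam, let $\operatorname{ord}$ be the order at $s=0$. Split the nonzero isotropic vectors into $X''=\{\operatorname{ord}a<\operatorname{ord}c\}$ and $Y''=\{\operatorname{ord}a\ge\operatorname{ord}c\}$. Isotropy gives $\operatorname{ord}b>\operatorname{ord}a$ on $X''$ and $\operatorname{ord}b\ge\operatorname{ord}c$ on $Y''$. If $g\in\Gamma\setminus\Gamma_0$, then $g(0)\in G\setminus B_0$, so $g_{31}(0)\ne0$ and $gX''\subset Y''$. If $g\in\hat\Gamma\setminus\Gamma_0$, then $g_{13}$ has a pole at $0$ and no other entry does, so $gY''\subset X''$. ∎
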